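\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf TIDAL NEUTRINO MIXING AND A STRONGER \\
TEST OF THE EQUIVALENCE PRINCIPLE} \\
\vspace*{1 cm}
{\bf ABSTRACT} \\
\end{center}

Neutrino tests of the equivalence principle limit the product of a coupling difference $\delta$ and an assumed local potential, $|\phi|\approx 3\times10^{-5}$. We show that if the violation is mediated by a Lorentz invariant tensor field, the mixing contains a much larger term, fixed by the tidal field of the Earth. For neutrinos crossing the Earth this term acts as a constant potential. In the static, spherical solutions of ghost-free massive gravity and bigravity, with self-couplings of order one and any range above 10 AU, its magnitude is of order one or larger. Published IceCube data then limit $\delta$ to about $10^{-27}$, in place of $10^{-23}$, and to $2\times10^{-36}$ in the Galileon case. No value need be assumed for the potential of distant matter.

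\newpage

Gasperini \cite{G} and Halprin and Leung \cite{HL} observed that neutrinos oscillate if gravity distinguishes their flavors. Pantaleone, Halprin and Leung \cite{PHL} confronted this idea with data. They found that a coupling difference $\delta$ of $10^{-14}$ to $10^{-17}$ could explain the anomalies of the time, and that long-baseline beams could reach $|\phi|\delta\approx10^{-24}$, where $\phi$ is the Newtonian potential. Atmospheric neutrinos have since gone further \cite{Es,Fi,SK,IC}. The best limit is $|\phi|\delta<2.7\times10^{-28}$ \cite{IC}. With the customary supercluster value, $|\phi|=3\times10^{-5}$, it gives $\delta<9\times10^{-24}$. Cosmic neutrinos give stronger limits for some flavor structures \cite{Fi,ICa}, but none when the gravitational and mass eigenstates coincide \cite{Fi}. In this Letter we show that these analyses omit the largest term in the interaction with a tensor field, and we use that term to improve the limit on $\delta$.

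We begin with the usual description. A neutrino of energy $E$ propagates in the metric $g_{\mu\nu}+f h_{\mu\nu}$. Here $g_{\mu\nu}$ is the metric seen by ordinary matter, $h_{\mu\nu}$ is the tensor field, and $f$ is a small Hermitian matrix in flavor space. We use the signature $(-+++)$ and write the direction of motion as $n^\mu=(1,{\bf n})$. To first order in $f$, the dispersion relation gives the flavor dependent energy
\begin{equation}
H_G=-\tfrac12 E f\, h_{\mu\nu}n^\mu n^\nu .
\label{HG}
\end{equation}
For a massless field in harmonic gauge, $h_{\mu\nu}n^\mu n^\nu=-4\phi$ and $H_G=2E\phi f$. For two flavors, let $\delta>0$ be the difference of the eigenvalues of $f$ and $\Theta_G$ its mixing angle. When masses and matter effects are negligible, the conversion probability over a distance $L$ is
\begin{equation}
P=\sin^2(2\Theta_G)\,\sin^2(E\phi\,\delta\, L).
\label{P}
\end{equation}

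Eq.~(\ref{P}) depends on the gauge. Adding $\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ to $h_{\mu\nu}$ shifts the relative phase by $E\delta$ times the change in $n\cdot\xi$ between source and detector. Indeed, Lorentz invariance forces a massless spin-2 particle to couple universally \cite{W}. A Lorentz invariant tensor field with $\delta\neq0$ must therefore have a mass $m$, and hence a range $D=1/m$. The gauge dependence and the loss of masslessness were both noted in Ref.~\cite{HLP}, but the mass was taken there to be irrelevant to the phenomenology. Tensor forces of finite range have been treated by giving $\phi$ a Yukawa form \cite{GG}. For vector forces, nonconserved lepton currents are known to produce effects enhanced by $1/m$ \cite{Dror}. As we now show, for a tensor force there is an enhancement already in the static field.

The ghost-free linear equation for a massive spin-2 field is that of Fierz and Pauli \cite{FP},
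\begin{equation}
G^{(1)}_{\mu\nu}+\tfrac12m^2(h_{\mu\nu}-\eta_{\mu\nu}h)=8\pi G\,T_{\mu\nu},
\label{FP}
\end{equation}
where $G^{(1)}_{\mu\nu}$ is the linearized Einstein tensor. The field may be gravity itself or an additional force. In the latter case its strength is absorbed into $f$. For conserved $T_{\mu\nu}$, the divergence of Eq.~(\ref{FP}) gives $\partial^\mu h_{\mu\nu}=\partial_\nu h$. Then $2G^{(1)}_{\mu\nu}=\partial_\mu\partial_\nu h-\partial^2h_{\mu\nu}$, and the trace gives $h=-16\pi GT/3m^2$. The result is the standard equation \cite{FP}
\begin{equation}
(m^2-\partial^2)h_{\mu\nu}=16\pi G\left[T_{\mu\nu}-\frac13\left(\eta_{\mu\nu}-\frac{\partial_\mu\partial_\nu}{m^2}\right)T\right].
\label{sol}
\end{equation}
No gauge freedom remains. For static matter $T_{00}=-T=\rho$, and we define $\phi$ by $(\nabla^2-m^2)\phi=4\pi G\rho$. Contracting Eq.~(\ref{sol}) with $n^\mu n^\nu$ and using Eq.~(\ref{HG}), we find
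\begin{equation}
H_G=2Ef\left[\phi-\frac{1}{3m^2}({\bf n}\cdot\nabla)^2\phi\right].
\label{tidal}
\end{equation}

The second term is the tidal field along the path. It is normally discarded, because for a universal coupling it amounts to a change of coordinates. Here each eigenstate of $f$ would need a different change of coordinates. Rephasing the eigenstates separately removes the term from $H_G$, but puts the same phases into the weak vertices and the mass matrix. The term is therefore observable.

Its effect is simple for a neutrino crossing the Earth, which we take to be spherical, with radius $R$. Let $x$ be the distance along the chord from its midpoint, so that ${\bf n}\cdot\nabla\phi=x\phi'(r)/r$. The tidal part of Eq.~(\ref{tidal}) becomes
\begin{equation}
H_G=Ef\,\frac{d}{dx}\,[\,x\,q(r)\,],
\label{total}
\end{equation}
with $q=-2\phi'/3m^2r$. Both ends of the chord, $x=\pm L/2$, lie at $r=R$. Hence
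\begin{equation}
\int H_G\,dx=2E\phi_T f L,\qquad \phi_T\equiv\tfrac12\,q(R).
\label{chord}
\end{equation}
Thus Eq.~(\ref{P}) holds with $\phi_T$ added to $\phi$. The constant $\phi_T$ is the same for every chord, whatever the density profile. Production at a height of 20 km changes it by at most 1\%, and the tidal fields of the Moon and Sun are about $10^{-7}$ of the Earth's. For $D\gg R$,
\begin{equation}
q=-\tfrac23A,\qquad A(r)\equiv\frac{GM(r)}{m^2r^3},\qquad
A(R)=\left(\frac{D}{1.61\ {\rm AU}}\right)^2,
\label{A}
\end{equation}
where $M(r)$ is the mass inside radius $r$. The tidal term exceeds the supercluster estimate of $\phi$ as soon as $D>0.02$ AU.

The supercluster potential itself can act only if $D$ is about 50 Mpc or more. Then $A(R)\geq4\times10^{25}$, and Eq.~(\ref{A}) would strengthen the limits by nearly thirty orders of magnitude. That conclusion would be unjustified, because the linear theory fails for $A>1$ \cite{V}. Self-interactions then screen the extra force on ordinary matter. We must determine whether they also screen the mixing.

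We use the ghost-free nonlinear theories, massive gravity and bigravity \cite{dRGT}. These contain a second metric $\tilde g_{\mu\nu}$, and at linear order $g_{\mu\nu}-\tilde g_{\mu\nu}$ obeys Eq.~(\ref{FP}). Besides $m$, they have two dimensionless self-couplings, $\alpha$ and $\beta$, and a parameter $s=1/(1+\kappa)$, where $\kappa$ is the squared ratio of the Planck mass of $\tilde g$ to that of $g$. Massive gravity has $s=0$, and a weak additional tensor force has $s$ near 1. We couple the neutrinos to the tetrad
\begin{equation}
e+f(e-\tilde e),
\label{tetrad}
\end{equation}
where $e$ and $\tilde e$ are the tetrads of the two metrics. This is the composite coupling of Ref.~\cite{comp}, made flavor dependent. At linear order it reduces to Eq.~(\ref{HG}).

The static field of a spherical body in these theories is known \cite{KNT,BC}. Write
\begin{align}
ds^2&=-e^{a}dt^2+e^{b}dr^2+r^2d\Omega^2,\nonumber\\
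d\tilde s^2&=-e^{\tilde a}dt^2+e^{\tilde b}d\tilde r^2+\tilde r^2d\Omega^2,
\qquad \tilde r=(1+q)\,r .
\label{metrics}
\end{align}
The potentials $a,b,\tilde a,\tilde b$ are small, but $q(r)$ need not be. For $r\ll D$, Eqs.~(29) and (36)--(39) of Babichev and Crisostomi \cite{BC} read, in our notation,
\begin{align}
b&=m^2r^2\left[2A+(1-s)\left(q-\alpha q^2+\tfrac13\beta q^3\right)\right],\nonumber\\
r\,\frac{da}{dr}&=m^2r^2\left[2A-(1-s)\left(q-\tfrac13\beta q^3\right)\right],\nonumber\\
\tilde b&=-m^2r^2\,\frac{s\,q\,C_1}{1+q},\qquad
r\,\frac{d\tilde a}{d\tilde r}=m^2r^2\,\frac{s\,q\,C_2}{(1+q)^2},\nonumber\\
0&=2(1-\alpha q)(b-\tilde b)-C_3\,r\left(\frac{da}{dr}-\frac{d\tilde a}{d\tilde r}\right),
\label{BC}
\end{align}
where
\begin{align*}
C_1&=1+(1-\alpha)q+\tfrac13(1-\alpha+\beta)q^2,\\
C_2&=1+2q+\tfrac13(2-2\alpha-\beta)q^2,\\
C_3&=1-2\alpha q+\beta q^2 .
\end{align*}
Our $q$ is their $\mu$, and their $m^2$ is our $(1-s)m^2$. They take a uniform body, but the density enters only through its integral $M(r)$, so the equations hold for any profile. Substituting the first four relations into the fifth gives their algebraic equation for $q$, in the form
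\begin{equation}
2A\,(1-\beta q^2)=-q\,[\,(1-s)B_1+sB_2\,],
\label{master}
\end{equation}
with
\begin{align*}
B_1&=3-6\alpha q+\left(2\alpha^2+\tfrac43\beta\right)q^2-\tfrac13\beta^2q^4,\\
B_2&=\frac{2(1-\alpha q)C_1}{1+q}+\frac{C_2C_3}{(1+q)^2}.
\end{align*}

Now consider a neutrino in this field. Neglecting the small potentials, the time, radial and tangential components of the tetrad (\ref{tetrad}), relative to those of $e$, are $1$, $1-f(rq)'$ and $1-fq$. A neutrino moving at an angle $\chi$ to the radius therefore has the limiting speed
\begin{equation}
1+f\left[(rq)'\cos^2\chi+q\sin^2\chi\right]=1+f\left[q+rq'\cos^2\chi\right].
\end{equation}
Since $\cos\chi=x/r=dr/dx$, the last bracket equals $d(xq)/dx$. So Eqs.~(\ref{total}) and (\ref{chord}) hold in the nonlinear theory, with $q$ given by Eq.~(\ref{master}). For small $q$ we have $B_1=B_2=3$ and $q=-2A/3$, which agrees with the independent calculation leading to Eq.~(\ref{A}).

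Eq.~(\ref{master}) does not allow $q$ to be small when $A$ is large. Define
\begin{equation}
K=\max\left(1,\ |\alpha|,\ \sqrt{|\beta|}\right),
\end{equation}
and suppose that $|q|\leq1/2K$. Then $|q|\leq\frac12$, $|\alpha q|\leq\frac12$ and $|\beta q^2|\leq\frac14$. Term by term, $|C_1|\leq\frac94$, $|C_2|\leq\frac{29}{12}$ and $|C_3|\leq\frac94$. It follows that
\[
|B_1|<7,\qquad |B_2|\leq6\cdot\tfrac94+4\cdot\tfrac{29}{12}\cdot\tfrac94<36 .
\]
The left side of Eq.~(\ref{master}) is at least $3A/2$, so $|q|\geq A/24$. Every real solution therefore has either $|q|>1/2K$ or $|q|\geq A/24$. That is,
\begin{equation}
|\phi_T|\geq\min\left(\frac{A(R)}{48},\ \frac{1}{4K}\right).
\label{lower}
\end{equation}
This holds on every branch and for every $s$. For $D>10$ AU we have $A(R)>38$, and so $|\phi_T|\geq1/4K$. Screening does not hide the mixing. Ordinary matter feels $q$ only through the terms in Eq.~(\ref{BC}) that carry the tiny factor $m^2r^2$, while the neutrinos feel $q$ directly.

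Two screened solutions are of particular interest. For $\beta>0$, the solution which recovers general relativity saturates at $q=-1/\sqrt\beta$, up to corrections of order $1/A$ \cite{BC}. (In bigravity we take $\beta>1$, so that $\tilde r>0$.) Then $|\phi_T|=1/(2\sqrt\beta)$. For $s=\beta=0$, the Galileon case, $q$ keeps growing with $A$. If $|\alpha|\leq1$, Eq.~(\ref{master}) gives $2A\leq3|q|+6q^2+2|q|^3<2(1+|q|)^3$. For $D\geq50$ Mpc this implies
\begin{equation}
|\phi_T|>\tfrac12\left[A(R)^{1/3}-1\right]>1.7\times10^{8}.
\label{gal}
\end{equation}

Before using published limits, we must allow for neutrino masses and matter. Their Hamiltonian $H_0$ need not commute with $f$, and then the variation of $H_G$ along the chord can matter. Let $u=x\,[q(r)-q(R)]$, so that $H_G=2E\phi_Tf+Ef\,du/dx$. The substitution $\nu=e^{-iEfu}\nu'$ removes the last term and replaces $H_0$ by $e^{iEfu}H_0e^{-iEfu}$. It leaves the initial and final states unchanged, because $u$ vanishes at both ends. Two unitary evolutions differ in norm by at most the integrated norm of the difference of their Hamiltonians. The true evolution matrix $S$, and the matrix $S_T$ for a constant potential $\phi_T$, therefore satisfy
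\begin{equation}
\|S-S_T\|\leq E\int|u|\,\|[f,H_0]\|\,dx
\leq\tfrac12\,\epsilon\,E|\phi_T|L^2\max\|[f,H_0]\| ,
\label{error}
\end{equation}
where $\epsilon$ is the largest value of $|q(r)/q(R)-1|$ on the chord. For the saturated solution $\epsilon$ is of order $1/A$. At long range, every terrestrial constant-potential analysis then carries over, for any $3\times3$ matrix $f$. In the linear regime $q$ follows the mean enclosed density, and $\epsilon<1.4$ \cite{PREM}. For the Galileon solution with $|\alpha|$ of order one, $q\propto A^{1/3}$ and $\epsilon<0.4$.

We now turn to the data, taking atmospheric, accelerator and cosmic neutrinos in turn. The results are collected in Table 1.

A constant potential is equivalent to an isotropic Lorentz violating term $-Ec$ in the Hamiltonian \cite{GHKLP}, here with $c=-2\phi_Tf$. From a two-flavor analysis of upgoing atmospheric neutrinos, IceCube finds $|{\rm Re}\,c_{\mu\tau}|,\,|{\rm Im}\,c_{\mu\tau}|<2.7\times10^{-28}$ at 90\% confidence level, with the diagonal elements set to zero \cite{IC}. Much larger values, for which the oscillations average out in IceCube, are excluded by Super-Kamiokande \cite{SK}. Take $f$ to be diagonal in the mass basis, with maximal $\nu_\mu$--$\nu_\tau$ mixing. Then $|c_{\mu\tau}|=|\phi_T|\delta$, and the commutator in Eq.~(\ref{error}) vanishes. The predicted probabilities are the ones the experiments tested, at every energy and upgoing direction. Eq.~(\ref{lower}) gives our main result,
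\begin{equation}
\delta<1.1\times10^{-27}\,K\qquad(D>10\ {\rm AU},\ 90\%\ {\rm C.L.}).
\label{main}
\end{equation}
This improves on $9\times10^{-24}$ by a factor of about $8000/K$. In the Galileon case Eq.~(\ref{gal}) gives
\begin{equation}
\delta<1.6\times10^{-36},
\label{maingal}
\end{equation}
an improvement of more than twelve orders of magnitude. Multiplied by the supercluster potential, these limits correspond to $|\phi|\delta<3.3\times10^{-32}K$ and $5\times10^{-41}$.

The alignment of $f$ with the masses is not important at IceCube energies. For any $\nu_\mu$--$\nu_\tau$ coupling, $\|[f,H_0]\|\leq\delta\,\Delta m^2/4E$. The right side of Eq.~(\ref{error}) is then at most the oscillation phase $E|\phi_T|\delta L$ times $\epsilon\Delta m^2L/8E$, and the latter factor is below 0.03 for $E>1$ TeV.

For maximal $\nu_e$--$\nu_\mu$ mixing, Super-Kamiokande limits the real and imaginary parts of $c^{TT}_{e\mu}$ to $8.0\times10^{-27}$ at 95\% confidence level, where $c=\frac43c^{TT}$ \cite{SK}. This corresponds to $|\phi_T|\delta<1.1\times10^{-26}$. The matter potential does not commute with this $f$. The limit thus carries over directly for the saturated solution, and is only an estimate in the other cases.

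Accelerator neutrinos give a limit for all values of $\Theta_G$, including zero. Consider the model of Ref.~\cite{PHL}, in which $f$ is traceless in the $\nu_e$--$\nu_\mu$ sector, and let $\nu_\tau$ couple universally. Write $H=H_0+\sigma F$, with $F=2f/\delta$ and $\sigma=E\phi_T\delta$. Then $F\nu_\tau=0$, and $F^2$ projects onto $\nu_e$ and $\nu_\mu$. After subtracting a multiple of the identity, $\|H_0\|\leq w/2$, where $w=\Delta m^2/2E+\sqrt2G_FN_e$ and $\Delta m^2$ is the largest splitting. For constant $H$, the norm $\|H\nu\|$ is conserved. A state that starts as $\nu_\tau$ thus keeps $\|H\nu\|\leq w/2$, and hence $|\sigma|\,\|F\nu\|\leq w$. By unitarity,
\begin{equation}
P(\nu_\mu\rightarrow\nu_\tau)\leq1-P(\nu_\tau\rightarrow\nu_\tau)=\|F\nu\|^2\leq w^2/\sigma^2 .
\label{lbl}
\end{equation}
If $\sigma$ varies, then $d\|H\nu\|/dx\leq|d\sigma/dx|\,\|F\nu\|$. The same argument applies with $|\sigma|$ replaced by its minimum less its total variation. The solutions in Table 1 have $|rq'/q|\leq3$, so on the 810 km chord of NOvA this lowers $|\sigma|$ by less than 5\%.

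Near the oscillation maximum in NOvA, at $E>1.5$ GeV, the surviving $\nu_\mu$ and the appearing $\nu_e$ together make up less than half of the beam \cite{NOvA}. With three flavors, $P(\nu_\mu\rightarrow\nu_\tau)>1/2$ there. Taking $\Delta m^2<2.6\times10^{-3}$ eV$^2$ and a constant $\sqrt2G_FN_e=1.1\times10^{-13}$ eV, Eq.~(\ref{lbl}) gives $|\phi_T|\delta<10^{-21}$ for every mixing angle and phase.

Cosmic neutrinos pass through the fields of many bodies, so Eq.~(\ref{chord}) does not apply to them, and we only compare with the published limits. For $f$ diagonal in flavor, the detection of cosmic $\nu_\tau$ has been used to exclude $|\phi|\delta>10^{-31}$ \cite{Fi}, or $\delta>3\times10^{-27}$ for the supercluster potential. IceCube limits single elements of $c$ at levels from $2\times10^{-31}$ to $7\times10^{-34}$ if the sources emit only $\nu_\mu$ or only $\nu_e$, and reports no such limit for the usual pion-decay composition \cite{ICa}. The smallest of these corresponds to $\delta<2\times10^{-29}$. Our Galileon limits lie below all of these values. For the saturated solution the cosmic limits can be stronger where they apply, but they do not cover the mass-diagonal coupling of Eq.~(\ref{main}).

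Our improvement comes from calculating the potential that the experiments probe, and it rests on stated hypotheses. We have assumed that a single Lorentz invariant, ghost-free tensor field carries the violation, with the coupling (\ref{tetrad}). The limits do not cover Lorentz violating theories of gravity, or several fields tuned to cancel the tidal term. The gain in Eq.~(\ref{main}) is lost if $K$ approaches $10^4$. In the nonlinear regime we have also described the Earth by the isolated static solution (\ref{metrics}), as is customary in studies of screening. We have not solved for its interplay with the solar and cosmological fields, and the stability of asymptotically flat solutions with $s=0$ has been questioned \cite{BCG}. For these reasons Eq.~(\ref{main}), which requires no choice of branch or of $s$, is more secure than Eq.~(\ref{maingal}).

In conclusion, a Lorentz invariant tensor field that distinguishes neutrino flavors must be massive, and its mass brings the tidal field of the Earth into the flavor evolution. This term dominates the Newtonian potential and survives screening. Existing data then limit the violation of the equivalence principle to about $10^{-27}$, four orders of magnitude below the previous limit for the same coupling, and to $2\times10^{-36}$ in the Galileon case. The zero of the Newtonian potential plays no part in these limits.

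\newpage

\newpage

\noindent Table 1. Upper limits on $\delta$. The first row uses the conventional supercluster potential, and the others use $\phi_T$. The linear row is for $D=0.1$ AU, the saturated row for $A\gg1$, and the Galileon row for $D\geq50$ Mpc and $|\alpha|\leq1$. The last three columns are based on Ref.~\cite{IC}, Ref.~\cite{SK} and Eq.~(\ref{lbl}), respectively. Entries in parentheses are estimates, since they neglect the variation of $q$ inside the Earth.

\begin{center}
\small
\begin{tabular}{| l | l | l | l | l |} \hline
Field & Potential & $\nu_\mu$--$\nu_\tau$ & $\nu_e$--$\nu_\mu$ & $\nu_e$--$\nu_\mu$ \\
 & (magnitude) & maximal & maximal & any $\Theta_G$ \\ \hline
Supercluster & $3\times10^{-5}$ & $9\times10^{-24}$ & $4\times10^{-22}$ & --- \\ \hline
Linear & $1.3\times10^{-3}$ & $2.1\times10^{-25}$ & $(9\times10^{-24})$ & $8\times10^{-19}$ \\
Saturated & $0.5/\sqrt\beta$ & $5.4\times10^{-28}\sqrt\beta$ & $2.2\times10^{-26}\sqrt\beta$ & $2\times10^{-21}\sqrt\beta$ \\
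Galileon & $>1.7\times10^{8}$ & $1.6\times10^{-36}$ & $(6\times10^{-35})$ & $6\times10^{-30}$ \\ \hline
\end{tabular}
\end{center}

\end{document}
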